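\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tp}{^{\mathsf T}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\faults}{faults}
\DeclareMathOperator{\lift}{lift}
\DeclareMathOperator{\rev}{rev}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\cut}{cut}

\title{Near-Optimal Mapping of QUBO Problems\\ to Unit-Coupling Adiabatic Quantum Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomised mapping of quadratic unconstrained binary optimisation (QUBO) problems to two-dimensional architectures with coupling strengths in $\{0,\pm1\}$, no local fields and at most three active couplers per qubit. A problem with $N$ variables and integer coefficients of magnitude at most $M$ is embedded in $O(MN^{5/2}\log^{9/2}(MN))$ qubits. The previous bound, from the subdivision-embedding framework of Mooney, Tonetto, Hill and Hollenberg, is $M^2N^4$ up to logarithmic factors. The mapping preserves ground states, shifts the ground energy by a known constant, and decodes every physical state to a logical state whose excess energy is no larger. Among mappings that preserve the ground energy in this way, $O(MN^{5/2-\varepsilon})$ qubits cannot suffice for any $\varepsilon>0$, unless 3-SAT with $m$ clauses has a randomised algorithm running in time $2^{m^{1-\Omega(1)}}$.
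\end{abstract}

\section{Introduction}

Adiabatic quantum computing (AQC)~\cite{farhi} approaches an optimisation problem by preparing the ground state of a Hamiltonian that encodes it. Many NP-hard problems have natural QUBO, or equivalently Ising, formulations~\cite{lucas}. These formulations tend to have dense interaction graphs and widely varying coefficients, whereas a processor offers short-range couplers with a limited set of strengths. The number of physical qubits needed to bridge this difference is a basic measure of an architecture.

When coupling strengths are unrestricted, $O(N^2)$ qubits suffice for $N$ logical spins. This is achieved by minor-embedding~\cite{choi}, by the parity architecture~\cite{lhz} and by crossing lattices for Rydberg arrays~\cite{nguyen,hu}. All of these enforce consistency through large energy penalties, and the required strengths are known to grow with the problem size for the first two~\cite{albash,lanthaler}. They do not apply directly to a device with a single coupling magnitude.

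Mooney, Tonetto, Hill and Hollenberg~\cite{mooney} treated this restricted setting. They split each coupling into unit couplings, replace high-degree spins by ferromagnetic clusters, and stretch the remaining edges into chains. For $N$ spins and couplings up to $M$, their input graph has $O(MN^2\log(MN)^{\log_25})$ vertices. Embedding it squares this number, according to their numerical fits. Replacing the clusters by expanders~\cite{py} and using a quadratic-area layout~\cite{valiant} gives a rigorous bound of $O(W^2)=O(M^2N^4)$, where $W$ is the sum of the coupling magnitudes. Later work on dynamic range also splits couplings over ancilla spins~\cite{oku,ohno}. We know of no better bound in the literature for general instances.

The square appears because each unit of coupling strength receives its own wire. Here we drop the correspondence between logical couplings and physical wires. The lattice instead \emph{computes} the energy of a logical state in binary arithmetic and pays that energy one unit at a time. The obstacle is that a single wrong gate could understate the energy by a large amount at a constant penalty. We design the computation so that understating the energy by $k$ requires $\Omega(k)$ wrong gates, wherever they are placed.

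This lowers the qubit count from $M^2N^4$ to $MN^{5/2}$, up to logarithmic factors, and we prove a conditional lower bound with the same exponent of $N$. The improvement is asymptotic. The constants are large, and we make no claim about the minimum gap along the adiabatic path.

Section~\ref{sec:overview} outlines the stages of the mapping and states the main theorem. The embedding stage is the subject of Section~\ref{sec:embedding} and the reduction stage of Section~\ref{sec:reduction}. Section~\ref{sec:scaling} combines them, counts qubits and states the lower bound. The proofs for the individual stages are in Appendices~\ref{app:embedding}--\ref{app:assembly}, and the proof of the lower bound is in Appendix~\ref{app:lower}.

\section{Overview of mapping stages}\label{sec:overview}

The input is an Ising Hamiltonian
\begin{equation}\label{eq:H}
H(Z)=-\sum_{i<j}J_{ij}Z_iZ_j=-\tfrac12Z\tp JZ,\qquad Z\in\{\pm1\}^N,
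\end{equation}
where $J$ is a symmetric integer matrix with zero diagonal. Isolated spins are discarded. Local fields and the $0/1$ form of QUBO are dealt with in Section~\ref{sec:count}. Let $J_i$ be the $i$th row of $J$, let $\|\cdot\|$ be the Euclidean norm, and put
\begin{equation}
W=\sum_{i<j}|J_{ij}|,\qquad \Lambda=\sum_{i=1}^N\big\lceil\|J_i\|\big\rceil .
\end{equation}
Then $N\le\Lambda\le2W\le\sqrt N\Lambda$. If every $|J_{ij}|\le M$, then $\Lambda=O(MN^{3/2})$. It is convenient to measure energy by the total weight of the unsatisfied couplings,
\begin{equation}
f(Z)=\frac{W+H(Z)}2=\frac W2-\frac{Z\tp JZ}{4}\in\{0,1,\dots,W\},\qquad F=\min_Zf(Z).
\end{equation}

Our hardware graph is the two-level grid $\mathbb Z^2\times\{0,1\}$ with nearest-neighbour couplers~\cite{barahona}, called the \emph{Barahona graph} in~\cite{mooney}. A Hamiltonian on it is \emph{restricted} if its couplings lie in $\{0,\pm1\}$, it has no local fields, and each qubit has at most three non-zero couplings.

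\begin{definition}[Faithful Embedding]
A \emph{faithful embedding} of $H$ consists of a Hamiltonian $H_{\rm emb}$ on the hardware graph, an integer $c$, a list of $N$ readout qubits and a polynomial-time decoder $\Dec$, with the following properties.
\begin{itemize}
\item[(F1)] For every $Z$, some physical state $\sigma$ has readout $Z$ and $H_{\rm emb}(\sigma)=H(Z)+c$.
\item[(F2)] Every physical state $\sigma$ satisfies $H_{\rm emb}(\sigma)\ge H(\Dec(\sigma))+c$.
\item[(F3)] The readout of every ground state of $H_{\rm emb}$ is a ground state of $H$.
\end{itemize}
\end{definition}

By (F1) and (F2), $\min H_{\rm emb}=\min H+c$, and decoding never increases the energy above the ground state.

\begin{theorem}[Restricted Embedding]\label{thm:main}
Let $0<\delta\le1/2$ and $b=\log_2(\Lambda/\delta)$. There is a randomised algorithm, with expected running time polynomial in $\Lambda$ and $1/\delta$, that maps $H$ to a restricted Hamiltonian on an $O(Nb^2)\times O(\Lambda b^{5/2})$ patch of the Barahona graph. With probability at least $1-\delta$, the result is a faithful embedding of $H$. The number of qubits is
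\begin{equation}
O\big(N\Lambda\log^{9/2}(\Lambda/\delta)\big).
\end{equation}
\end{theorem}

The randomness is used only to program the couplers. When it succeeds, (F1)--(F3) hold for all states at once. As in~\cite{mooney}, the mapping has a reduction stage and an embedding stage (Figure~\ref{fig:pipeline}). The object passed between them is here an array of small Boolean circuits.

\begin{figure}[h]
\centering
\fbox{\begin{tabular}{c}Ising\\problem\end{tabular}} $\to$
\fbox{\begin{tabular}{c}Sketches of\\several sizes\end{tabular}} $\to$
\fbox{\begin{tabular}{c}Cell array of\\checked registers\end{tabular}} $\to$
\fbox{\begin{tabular}{c}Restricted\\Hamiltonian\end{tabular}}
\caption{The first two arrows form the reduction stage and the last is the embedding stage.}
\label{fig:pipeline}
\end{figure}

\section{Subdivision-embedding of cell arrays}\label{sec:embedding}

\begin{definition}[Cell Array]
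An $X\times Y$ \emph{cell array of size $g$} is a rectangular grid of cells. Each cell owns at most $g$ bits and has a \emph{test}. This is a Boolean circuit of at most $g$ two-input gates that reads bits of the cell and of its left and upper neighbours. Some bits are marked as \emph{cost bits}, and $N$ bits in consecutive cells of one row are marked as \emph{readout bits}.

A \emph{configuration} $x$ assigns a value to every bit. A cell is \emph{faulty} if its test outputs $0$. We write $\faults(x)$ for the number of faulty cells and $\cost(x)$ for the number of cost bits equal to $1$.
\end{definition}

Where a bit represents a spin, $0$ stands for $+1$ and $1$ for $-1$. Since a cell array is already local in the plane, standard gadgets embed it with an overhead that depends only on $g$.

\begin{lemma}[Cell Array Embedding]\label{lem:embed}
Fix a positive integer $\Gamma$. From an $X\times Y$ cell array of size $g$ one can compute in polynomial time a restricted Hamiltonian $H_{\rm emb}$ on an $O(gX)\times O(gY)$ patch, an integer $c_0$, readout qubits, and a polynomial-time map $\sigma\mapsto x(\sigma)$ from physical states to configurations, such that:
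\begin{itemize}
\item[(i)] For every fault-free $x$, some $\sigma$ has $H_{\rm emb}(\sigma)=c_0+2\cost(x)$ and the same readout as $x$.
\item[(ii)] Every $\sigma$ satisfies
\[
H_{\rm emb}(\sigma)\ge c_0+2\cost(x(\sigma))+2\Gamma\faults(x(\sigma)).
\]
If equality holds, then $x(\sigma)$ is fault-free and has the same readout as $\sigma$ up to a global sign.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:embedding}. The task of the reduction stage is therefore to build a small array in which $\cost+\Gamma\faults$ has minimum exactly $F$, for a constant $\Gamma$.

\section{Reduction of the QUBO problem}\label{sec:reduction}

The array has one cost bit for each integer threshold $\theta$, and this bit should equal $1$ when $f(Z)\ge\theta$. We will see that one row of $N$ cells can decide one threshold reliably. That alone gives an array of $O(NW)$ cells, which is $O(MN^3)$ for dense problems. A further factor of about $\sqrt N$ is saved because most thresholds are far from $F$. These can be decided from a smaller, approximate version of the problem.

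\subsection{Related work}

Penalty Hamiltonians for logic gates are standard~\cite{rosenberg,biamonte}. Crosson, Bacon and Brown~\cite{crosson} made ground-state computation tolerant to thermal errors. Adversarial faults in circuits have been studied in connection with probabilistically checkable proofs~\cite{anshu}. Our faults are adversarial too, and in addition the protection must fit in the plane at logarithmic cost. The random check in Step~2 is Freivalds' test~\cite{freivalds}, and the counting argument for it resembles that for random tree codes~\cite{schulman}.

Estimating the optimum of a dense problem from a sample of its variables is a well-studied task~\cite{afkk}. The optimal error rate for Max-Cut was recently proved by He~\cite{he} and by Bender and Krauthgamer~\cite{bk}. Step~1 is a version of their result in the form that we need, and the rate is not new. Its proof uses the same convex-geometric comparison as~\cite{he}. Error bounds in terms of row norms, and the recovery of a full solution from a sample, appear in~\cite{bk}. Splitting heavy variables into copies goes back to~\cite{fk}.

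Testing all thresholds in parallel is familiar from the theory of NP oracles~\cite{busshay}, and the ordering used in Step~3 is van der Corput's~\cite{vdc}. Our contribution is the planar fault-tolerant construction of Steps~2 and~3, which turns these approximate and randomised ingredients into an exact embedding.

\subsection{Reduction Step 1: QUBO \texorpdfstring{$\to$}{to} sketches}

Let $n$ be the least power of $4$ with $n\ge2N$, so that $n<8N$. Put
\begin{equation}\label{eq:params}
\kappa=4+\big\lceil\sqrt{\ln(n/\delta)}\,\big\rceil,\qquad \Delta=16\kappa\Lambda .
\end{equation}
Let $S=2^L$, with $L\ge0$, be the least power of two such that $S\Delta\ge W$. Since $2W\le\sqrt N\Lambda$, we have $S\le\sqrt n$.

The \emph{sketch of level $j$} is a function of $\ell_j$ spins,
\begin{equation}\label{eq:fj}
f_j(\zeta)=\frac W2-\frac{\zeta\tp B_j\zeta}{4n}-d_j,\qquad\zeta\in\{\pm1\}^{\ell_j},
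\end{equation}
where $B_j$ is a symmetric integer matrix. Level $0$ is the problem itself: $\ell_0=N$, $B_0=nJ$ and $d_0=0$, so $f_0=f$. For $1\le j\le L$ we take $\ell_j=n/4^j$ and $d_j=2^{j-1}\Delta$.

\begin{lemma}[Sketches]\label{lem:sketch}
In randomised polynomial time one can compute $B_1,\dots,B_L$ and polynomial-time maps $\lift_j:\{\pm1\}^{\ell_j}\to\{\pm1\}^N$ such that $|\zeta\tp B_j\zeta|\le2n^3\Lambda$ for all $\zeta$. With probability at least $1-\delta/2$, for all $1\le j\le L$,
\begin{itemize}
\item[(a)] $\min_\zeta f_j(\zeta)\le F$, and
\item[(b)] $f(\lift_j(\zeta))\le f_j(\zeta)+2^j\Delta$ for every $\zeta$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:sketch}. The bound $2n^3\Lambda$ also holds for $B_0$, and we let $\lift_0$ be the identity. From level $j\ge1$ to level $j+1$, the error doubles while the number of spins falls by a factor of four.

\subsection{Reduction Step 2: Evaluating a sketch in a checked register}

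\begin{definition}[Checked Register]\label{def:register}
Let $B$ be a symmetric integer $\ell\times\ell$ matrix, let $p$ be an odd prime, and let $\xi_1,\dots,\xi_T\in\Fp^\ell$. The \emph{checked register} for $B$ has $T$ rows and $\ell$ columns. Cell $(t,i)$ owns a spin $\zeta_{t,i}\in\{\pm1\}$ and three elements $u_{t,i},\alpha_{t,i},\beta_{t,i}\in\Fp$, stored as binary integers read modulo $p$. Its test requires
\begin{align}
(\zeta_{t,i},u_{t,i})&=(\zeta_{t-1,i},u_{t-1,i})\qquad\text{if }t>1,\label{eq:copy}\\
\alpha_{t,i}&=\alpha_{t,i-1}+\xi_{t,i}u_{t,i}-(B\xi_t)_i\,\zeta_{t,i},\\
\beta_{t,i}&=\beta_{t,i-1}+\zeta_{t,i}u_{t,i},
\end{align}
where $\alpha_{t,0}=\beta_{t,0}=0$. The last cell of each row also requires $\alpha_{t,\ell}=0$. The \emph{residual} of row $t$ is $e_t=u_t-B\zeta_t\in\Fp^\ell$.
\end{definition}

The columns carry a spin state $\zeta$ and a claimed value $u$ of $B\zeta$. The numbers $\xi_{t,i}$ and $(B\xi_t)_i$ are constants built into the test, which has $O(\log^2p)$ gates. If row $t$ has no faulty cell, then
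\begin{equation}\label{eq:row}
\xi_t\cdot e_t=0\qquad\text{and}\qquad\beta_{t,\ell}=\zeta_t\cdot u_t .
\end{equation}
If also $e_t=0$, then the row outputs $\beta_{t,\ell}=\zeta_t\tp B\zeta_t \bmod p$.

A fault can alter the vectors seen by every row below it. The next lemma shows that it can nevertheless mislead only three rows on average.

\begin{lemma}[Register Soundness]\label{lem:register}
Suppose that $p>3\ell T$ and that the $\xi_t$ are independent and uniform. With probability at least $1-T^2/p$, the following holds for every configuration of the register. If it has $v$ faulty cells, then at most $3v$ of the rows $t>\ell$ have non-zero residual.
\end{lemma}

The proof is in Appendix~\ref{app:register}. The lemma allows different rows to hold different spin states. This does no harm, since a row with zero residual and no fault reports the true value of some state, and so cannot report less than the minimum.

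\subsection{Reduction Step 3: Assembling the registers}

Let $T=n+\Delta$ and let $p$ be the least prime exceeding $4n^3T^2/\delta$. Place $S$ checked registers side by side, each with $T$ rows, and number them $s=0,\dots,S-1$. Register $s$ is built for the matrix $B_{j(s)}$, where
\[
j(0)=0,\qquad j(s)=L-\max\{k:2^k\text{ divides }s\}\quad\text{for }s\ge1 .
\]
Let $\rev(s)$ be the integer obtained by reversing the $L$ binary digits of $s$ (Table~\ref{tab:order}).

\begin{table}[h]
\centering
\begin{tabular}{c|cccccccc}
$s$&0&1&2&3&4&5&6&7\\\hline
$j(s)$&0&3&2&3&1&3&2&3\\
$\rev(s)$&0&4&2&6&1&5&3&7
\end{tabular}
\caption{The order of the registers for $L=3$. Any long run of consecutive registers contains an accurate sketch, and its values of $\rev(s)$ are evenly spread.}
\label{tab:order}
\end{table}

The rows $t=n+\tau$ with $1\le\tau\le\Delta$ are called \emph{active}. We extend their cells as follows.
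\begin{itemize}
\item \textbf{Claimed energy.} Each cell owns a non-negative integer $a$ of $\lceil\log_2(W+1)\rceil$ bits. It tests that $a$ equals the integer of its left neighbour, if there is one. This applies across register boundaries as well.
\item \textbf{Comparison.} The last cell of register $s$ reads its $\beta$ as an integer $\hat\beta\in(-p/2,p/2)$ and tests
\begin{equation}\label{eq:compare}
\frac W2-\frac{\hat\beta}{4n}-d_{j(s)}\le a .
\end{equation}
\item \textbf{Payment.} The same cell owns a cost bit. It tests that this bit is $1$ exactly when
\begin{equation}
\theta(s,\tau):=\Delta\rev(s)+\tau\le a .
\end{equation}
\end{itemize}
The thresholds $\theta(s,\tau)$ take each value $1,\dots,S\Delta$ exactly once. The readout bits are the spins in the first row of register $0$. For a configuration $x$, let $Z^*(x)$ be a state of least $f$ among the lifts of the spin vectors held in all rows of all registers. It can be computed in polynomial time.

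\begin{lemma}[Exact Cost]\label{lem:assembly}
With probability at least $1-\delta$, the array has the following properties.
\begin{itemize}
\item[(i)] For every $Z$, some fault-free configuration has readout $Z$ and cost $f(Z)$.
\item[(ii)] Every configuration $x$ satisfies $\cost(x)+36\faults(x)\ge f(Z^*(x))$.
\item[(iii)] Every fault-free configuration with readout $Z$ has cost at least $f(Z)$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:assembly}. The idea behind (ii) is that faults cut a row into pieces, each of which may claim its own value of $a$. A piece of $m$ registers contains a sketch with error $O(S\Delta/m)$, and its thresholds are spaced about $S\Delta/m$ apart. Each piece can therefore avoid only a constant number of payments, whatever its length.

\section{Embedding and scaling}\label{sec:scaling}

\subsection{Scaling of QUBO reduction and embedding}\label{sec:count}

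\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are $2^{j-1}$ registers of each level $j\ge1$, so the array has
\[
X=N+\sum_{j=1}^L2^{j-1}\frac n{4^j}\le N+\frac n2<5N
\]
columns. It has $T=O(\Lambda\sqrt b)$ rows. Since $\log p=O(b)$, its cells have size $g=O(b^2)$. Lemma~\ref{lem:embed} with $\Gamma=36$ gives a restricted Hamiltonian on a patch of the stated dimensions. Every step takes expected time polynomial in $\Lambda$ and $1/\delta$.

Put $c=c_0+W$, so that $c_0+2f(Z)=H(Z)+c$, and put $\Dec(\sigma)=Z^*(x(\sigma))$. Assume the conclusions of Lemma~\ref{lem:assembly}. Parts~(i) of Lemmas~\ref{lem:embed} and~\ref{lem:assembly} give (F1), and parts~(ii) give (F2). The ground energy is thus $c_0+2F$.

For a ground state $\sigma$, equality must hold in Lemma~\ref{lem:embed}(ii). Hence $x(\sigma)$ is fault-free and has cost $F$. By Lemma~\ref{lem:assembly}(iii), its readout $Z$ satisfies $f(Z)\le F$. The readout of $\sigma$ is $\pm Z$, which proves (F3).
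\end{proof}

Now consider a QUBO cost function $\sum_{i,j}c_{ij}x_ix_j+\sum_ic_ix_i$ with integer coefficients of magnitude at most $M$. Multiplying by $4$ and substituting $x_i=(1-Z_i)/2$ gives integer couplings of magnitude at most $2M$ and fields of magnitude at most $4MN$. Attaching the fields to a single ancilla spin could make $\Lambda$ too large, so we use a clique of $N$ ancillas, in the manner of complete degree reduction~\cite{mooney}.

Split each field into $N$ integer couplings of magnitude at most $4M$, one to each ancilla. Couple every two ancillas ferromagnetically with strength $9M$. If $k$ ancillas disagree with the rest, where $1\le k\le N/2$, then flipping them saves $18Mk(N-k)\ge9MkN$ and costs at most $8MkN$. Aligning the ancillas therefore lowers the energy. Once they are aligned, a global spin flip sets them to $+1$ and restores the fields. The new instance has the form~\eqref{eq:H}, with $2N$ spins and couplings of magnitude at most $9M$. With $\delta=1/(2MN)$, Theorem~\ref{thm:main} embeds the QUBO problem in
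\begin{equation}
O\big(MN^{5/2}\log^{9/2}(MN)\big)
\end{equation}
qubits. Table~\ref{tab:scaling} compares the bounds.

\begin{table}[h]
\centering
\begin{tabular}{l|c|c|c}
Problem graph&Clusters and chains&Theorem~\ref{thm:main}&Excluded by Theorem~\ref{thm:lower}\\\hline\hline
Complete, $|J_{ij}|\le M$&$M^2N^4$&$MN^{5/2}$&$MN^{5/2-\varepsilon}$\\
Bounded degree, $|J_{ij}|\le M$&$M^2N^2$&$MN^2$&$MN^{2-\varepsilon}$\\
Arbitrary&$W^2$&$N\Lambda\le2NW$&
\end{tabular}
\caption{Physical qubit counts on restricted architectures, with logarithmic factors omitted.}
\label{tab:scaling}
\end{table}

\subsection{Architectures}

Theorem~\ref{thm:main} also holds, with different constants, on the Chimera and Kuratowski graphs considered in~\cite{mooney}. By Stage~3 of Appendix~\ref{app:embedding}, it is enough to find in them a subdivision of the same graph of maximum degree three.

Contracting the same two disjoint edges in every $K_{4,4}$ unit cell of the Chimera graph exhibits the Barahona graph as a minor. For graphs of maximum degree three, a minor-embedding contains a subdivision.

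In the Kuratowski graph, keep the diagonals of one slope and delete the others. What remains is a square grid, and each deleted diagonal passes over one of its vertical edges. Seen from above, our layout is a square-grid drawing with right-angle crossings. After magnifying it by a constant factor, we can route the horizontal path at each crossing through one of the deleted diagonals.

\subsection{Optimality of the scaling}

Call a hardware graph \emph{two-dimensional} if its qubits are placed on $\mathbb Z^2$, with a bounded number at each point, and its couplers have bounded length. The three graphs above are examples. We use the following assumption, which is much weaker than exponential hardness of 3-SAT. See~\cite{sh} for the use of such an assumption in place of the exponential time hypothesis.

\begin{hypothesis}
There is no $\varepsilon>0$ for which a bounded-error randomised algorithm decides 3-SAT instances with $m$ clauses in time $2^{O(m^{1-\varepsilon})}$.
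\end{hypothesis}

\begin{theorem}[Lower Bound]\label{thm:lower}
Assume the Hypothesis. Fix a two-dimensional hardware graph, a constant $\varepsilon>0$, and an integer function $1\le M(N)\le2^{\sqrt N}$ computable in time polynomial in $N$. No randomised algorithm with expected running time polynomial in $N$ and $M$ does the following. Given any $N$-spin Hamiltonian~\eqref{eq:H} with $|J_{ij}|\le M$, it outputs an integer $c$ and a Hamiltonian $H_{\rm emb}$ on $O(MN^{5/2-\varepsilon})$ qubits, with couplings and fields in $\{0,\pm1\}$, such that with probability at least $9/10$
\begin{equation}\label{eq:preserve}
\min H_{\rm emb}=\min H+c .
\end{equation}
The same holds with $O(MN^{2-\varepsilon})$ qubits for inputs whose degree is at most a suitable absolute constant.
\end{theorem}

The proof is in Appendix~\ref{app:lower}. Every faithful embedding satisfies~\eqref{eq:preserve}, as do edge splitting, complete degree reduction and subdivision in~\cite{mooney}. The theorem does not cover mappings that retain a ground state but shrink or discard the energy scale.

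\section{Conclusion}

We have shown that a QUBO problem with $N$ variables and coefficients up to $M$ fits on a two-dimensional, unit-coupling, zero-field architecture with $MN^{5/2}$ qubits, up to logarithmic factors. Under the stated hypothesis, the exponent $5/2$ is optimal for mappings that preserve the ground energy. The saving over clusters and chains has two sources. Checked registers protect the computed energy in a strip whose width depends only logarithmically on $M$. Interleaved sketches then let most of the energy be paid by much narrower strips.

Three questions remain open. One is whether the construction can be derandomised. Another is whether fewer qubits suffice when only a ground state has to be preserved. The third is how these Hamiltonians behave under a transverse-field anneal, which would determine whether the method is of practical use.

\section*{Appendices}
\appendix

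\section{A proof of the correctness of cell array embedding}\label{app:embedding}

We prove Lemma~\ref{lem:embed} in three stages. Implied constants may depend on $\Gamma$.

\paragraph{Stage 1: Tests to bounded couplings.}
Write each test with NAND gates. Give the cell new bits for the gate outputs, for a private copy of each bit that the test reads, and for further copies that bound the fan-out. The test becomes $O(g)$ constraints, each on distinct bits, of three kinds:
\[
\begin{array}{ll}
y_1=1, & P=1-y_1,\\
y_1=y_2, & P=y_1+y_2-2y_1y_2,\\
y_3=\mathrm{NAND}(y_1,y_2),\quad & P=y_1y_2+(3-2y_1-2y_2)(1-y_3).
\end{array}
\]
Each polynomial $P$ is zero when its constraint holds and at least $1$ otherwise. Every bit occurs in $O(1)$ constraints. The constraints of a cell can be satisfied by a choice of its new bits if and only if the cell is not faulty.

Represent each bit $y$ by a spin $z_y$ and a reference spin $r_y$, with $y=(1-z_yr_y)/2$. This defines a configuration $x$ for every spin state. Let $H_1$ be the sum of the following terms.
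\begin{itemize}
\item For each cost bit $y$, the term $1-z_yr_y=2y$.
\item For each constraint on $y_1,\dots,y_k$, the penalty
\[
4\Gamma\Big[P(\hat y_1,\dots,\hat y_k)+\sum_{i=2}^k(1-r_{y_1}r_{y_i})\Big],\qquad\hat y_i=\frac{1-z_{y_i}r_{y_1}}2 .
\]
\item For consecutive readout bits $y,y'$, the penalty $4\Gamma(1-r_yr_{y'})$.
\end{itemize}
Since $r_{y_1}^2=1$, each term expands into an integer constant and two-spin couplings of bounded integer strength. Each penalty is either zero or at least $4\Gamma$. A constraint penalty vanishes exactly when its reference spins agree and the constraint holds. Every faulty cell thus has a non-zero penalty of its own. If $k$ penalties are non-zero, then
\begin{equation}\label{eq:H1}
H_1\ge2\cost(x)+4\Gamma k\ge2\cost(x)+2\Gamma\faults(x)+2\Gamma k .
\end{equation}
If $k=0$, then $x$ is fault-free and the spins $z_y$ of the readout bits show the readout up to a common sign. Conversely, every fault-free $x$ extends to a spin state with all $r_y=+1$ and $H_1=2\cost(x)$.

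\paragraph{Stage 2: Unit couplings and degree three.}
Split each coupling of each term into parallel unit couplings. A spin with $d=O(1)$ unit couplings, $d\ge1$, is replaced by the following cluster, all of whose internal couplings are $+1$. Take $2d$ horizontal paths of $d$ vertices and $d$ vertical paths of $2d$ vertices. Join vertex $i$ of horizontal path $h$ to vertex $h$ of vertical path $i$. Add $d$ terminals, and join terminal $i$ to the first vertices of horizontal paths $2i-1$ and $2i$. Each terminal receives one external coupling. All degrees are at most three. For a readout bit $y$, we designate one terminal of the cluster of $z_y$ as the readout vertex.

We claim that setting a non-uniform cluster to the majority value of its terminals strictly lowers the energy. Ties are broken arbitrarily. Suppose that $k\le d/2$ terminals are in the minority. Pair their $2k$ horizontal paths with $2k$ horizontal paths of majority terminals, and link each pair through a different vertical path. This gives $2k$ edge-disjoint paths between terminals of opposite sign, so at least $2k$ internal couplings are unsatisfied. Aligning the cluster saves at least $4k$ internally and costs at most $2k$ externally. If $k=0$, it saves at least $2$ at no cost, because the cluster is connected. This proves the claim.

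Decode every cluster by its terminal majority. Up to a fixed constant, the energy is at least the value of $H_1$ on the decoded state, with equality exactly when all clusters are uniform.

\paragraph{Stage 3: Routing and subdivision.}
We now have a graph of maximum degree three with $O(g)$ vertices per cell. Its edges lie within a cell or join adjacent cells. Assign each edge to the cell of one of its endpoints.

Give each cell an $O(g)\times O(g)$ block of the Barahona graph. Divide the rows of each block into three equal bands, and likewise the columns. The cell in array column $i$ and array row $t$ uses row band $i\bmod3$ and column band $t\bmod3$. Within these bands, reserve one row and three consecutive columns for each vertex of the cell, and one row for each of its edges.

Place each vertex in the lower layer, in its own row and its middle column. Its edges reach the upper layer in its three columns, either directly or after one step sideways. Each then follows its column to the row reserved for that edge and descends. The two halves of the edge are joined along this row in the lower layer.

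Horizontal segments lie in the lower layer and vertical segments in the upper layer. Each segment extends at most one block beyond the cell that reserved its row or column. Two cells that reserve the same row or column are at least three blocks apart. The paths are therefore internally disjoint, and they form a subdivision in an $O(gX)\times O(gY)$ patch.

We set the couplings as in~\cite{mooney}. A path of length $m$ that replaces a coupling $J'=\pm1$ between $z$ and $z'$ has one coupling $J'$ and all others $+1$. If $J'zz'=1$, all its couplings can be satisfied. Otherwise at least one is unsatisfied, and exactly one can be. Its minimum energy over the inner spins is therefore $-J'zz'-(m-1)$.

Collect the constants of the three stages into $c_0$. Define $x(\sigma)$ by ignoring inner spins, taking terminal majorities and reading off the bits. Part~(i) follows because each stage attains its bound. Part~(ii) follows from~\eqref{eq:H1}, and equality in it forces uniform clusters and no non-zero penalty. \qed

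\section{A proof of the correctness of the sketches}\label{app:sketch}

We prove Lemma~\ref{lem:sketch}. Let $V=\max_ZZ\tp JZ$, so that $F=W/2-V/4$. We use the following fact twice. A quadratic form with zero diagonal is affine in each coordinate, so a point of the cube can be rounded to a vertex, one coordinate at a time, without decreasing the form.

\paragraph{Equalising the rows.}
Let $\rho=\Lambda/N\ge1$. Replace spin $i$ by $k_i=\big\lceil\lceil\|J_i\|\rceil/\rho\big\rceil$ copies, and note that $\sum_ik_i\le2N\le n$. Let $A$ be the symmetric $n\times n$ matrix with entry $J_{ii'}/(k_ik_{i'})$ between any copy of $i$ and any copy of $i'$, padded with zeros. The row of a copy of $i$ has squared norm
\[
\sum_{i'}\frac{J_{ii'}^2}{k_i^2k_{i'}}\le\frac{\|J_i\|^2}{k_i^2}\le\rho^2 .
\]
For $y\in[-1,1]^n$, let $\bar y_i$ be the mean of $y$ over the copies of $i$. Then $y\tp Ay=\bar y\tp J\bar y$. Rounding $\bar y$ gives a state $Z$ with $Z\tp JZ\ge y\tp Ay$. In particular, the maximum of $y\tp Ay$ over the cube is $V$.

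\paragraph{Sampling.}
Fix $1\le j\le L$, and write $\ell=n/4^j$ and $\mu=\kappa\rho2^j$. Then $\mu\ge1$, and by~\eqref{eq:params},
\begin{equation}\label{eq:nmu}
n\mu\le8\kappa\Lambda2^j=d_j .
\end{equation}
Draw $i_1,\dots,i_\ell$ independently and uniformly from $\{1,\dots,n\}$. For $\zeta\in[-1,1]^\ell$ put $y(\zeta)=(n/\ell)\sum_k\zeta_k\mathbf 1_{i_k}$, where $\mathbf 1_i$ is the $i$th basis vector. The convex sets
\[
\{Ay:y\in[-1,1]^n\}\qquad\text{and}\qquad\{Ay(\zeta):\zeta\in[-1,1]^\ell\}
\]
have Hausdorff distance equal to the largest difference of their support functions on the unit ball,
\[
D=\sup_{\|w\|\le1}\Big|\sum_{i=1}^n|A_i\cdot w|-\frac n\ell\sum_{k=1}^\ell|A_{i_k}\cdot w|\Big| .
\]

Let $\epsilon_1,\dots,\epsilon_\ell$ be independent random signs. The contraction principle~\cite[Theorem~4.12]{lt} gives $\E\sup_t\big|\sum_k\epsilon_k|t_k|\big|\le2\,\E\sup_t\big|\sum_k\epsilon_kt_k\big|$, where $t$ ranges over any bounded subset of $\mathbb R^\ell$. Applying it after symmetrisation,
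\[
\E D\le\frac{2n}\ell\,\E\sup_{\|w\|\le1}\Big|\sum_k\epsilon_k|A_{i_k}\cdot w|\Big|
\le\frac{4n}\ell\,\E\Big\|\sum_k\epsilon_kA_{i_k}\Big\|\le\frac{4n\rho}{\sqrt\ell}.
\]
Changing one index changes $D$ by at most $n\rho/\ell$. McDiarmid's inequality~\cite{mcdiarmid} then gives $\Pr[D>\E D+hn\rho/\sqrt\ell]\le e^{-2h^2}$. Taking $h=\kappa-4$, we obtain
\begin{equation}\label{eq:D}
D\le\kappa n\rho/\sqrt\ell=\mu\sqrt n
\end{equation}
except with probability at most $(\delta/n)^2$. Since $L\le n$, Eq.~\eqref{eq:D} holds at every level with probability at least $1-\delta/2$. We assume it from now on.

\paragraph{Removing small eigenvalues.}
Define the rational matrix $C=A^3(A^2+\mu^2I)^{-1}$. It equals $\phi(A)$ for $\phi(\lambda)=\lambda^3/(\lambda^2+\mu^2)$, and
\begin{equation}\label{eq:phi}
|\phi(\lambda)-\lambda|\le\frac\mu2,\qquad|\phi(\lambda)|\le|\lambda|,\qquad|\phi(\lambda)|\le\frac{\lambda^2}{2\mu}.
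\end{equation}
Suppose that $y\in[-1,1]^n$ and $\|Aw\|\le\mu\sqrt n$. Using the three bounds in turn,
\begin{align}
\big|(y+w)\tp C(y+w)-y\tp Ay\big|&\le|y\tp(C-A)y|+2\|y\|\,\|Cw\|+|w\tp Cw|\nonumber\\
&\le\tfrac12n\mu+2n\mu+\tfrac12n\mu=3n\mu .\label{eq:close}
\end{align}

\paragraph{The sketch matrix.}
Let $G_{kk'}=(n/\ell)^2C_{i_ki_{k'}}$, so that $\zeta\tp G\zeta=y(\zeta)\tp Cy(\zeta)$. Define $B_j$ by rounding the off-diagonal entries of $nG$ symmetrically to nearest integers and setting the diagonal to zero.

The second bound in~\eqref{eq:phi} shows that the entries of $C$ have magnitude at most $\rho$. Hence $|\zeta\tp B_j\zeta|\le n^3\rho+n^2/2\le2n^3\Lambda$, whatever the sample. The third bound gives $|C_{ii}|\le(A^2)_{ii}/(2\mu)\le\rho^2/(2\mu)$, and so
\[
\sum_k|G_{kk}|\le\frac{n^2\rho^2}{2\ell\mu}=\frac{n\mu}{2\kappa^2}\le\frac{n\mu}2 .
\]
Rounding changes $\zeta\tp G\zeta$ by at most $\ell^2/(2n)\le n\mu/2$. Combining these errors with~\eqref{eq:close}, for all $y\in[-1,1]^n$ and $\zeta\in[-1,1]^\ell$,
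\begin{equation}\label{eq:match}
\|Ay(\zeta)-Ay\|\le\mu\sqrt n\quad\Longrightarrow\quad\Big|\frac{\zeta\tp B_j\zeta}n-y\tp Ay\Big|\le4n\mu .
\end{equation}

\paragraph{Property (a).}
Take $y$ with $y\tp Ay=V$. By~\eqref{eq:D} and~\eqref{eq:match}, some $\zeta\in[-1,1]^\ell$ has $\zeta\tp B_j\zeta/n\ge V-4n\mu$. After rounding, we may take $\zeta\in\{\pm1\}^\ell$. By~\eqref{eq:fj} and~\eqref{eq:nmu}, $f_j(\zeta)\le F+n\mu-d_j\le F$.

\paragraph{Property (b).}
Given $\zeta$, find $y\in[-1,1]^n$ that minimises $\|Ay(\zeta)-Ay\|^2$. This is a rational convex quadratic programme, which can be solved exactly in polynomial time~\cite{ktk}. Let $\lift_j(\zeta)$ be the state $Z$ obtained by rounding $\bar y$. By~\eqref{eq:D} and~\eqref{eq:match}, $Z\tp JZ\ge\zeta\tp B_j\zeta/n-4n\mu$. Therefore $f(Z)\le f_j(\zeta)+d_j+n\mu\le f_j(\zeta)+2^j\Delta$. \qed

\section{A proof of the soundness of checked registers}\label{app:register}

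We prove Lemma~\ref{lem:register}. Let $I$ be an interval of $m$ consecutive rows beginning at row $t_0$. Put $\omega=\ell$ if $t_0=1$, and $\omega=0$ otherwise.

\begin{definition}[Deceptive Interval]
The interval $I$ is \emph{deceptive} if there is a configuration in which $e_t\ne0$ for all $t\in I$, $e_{t_0-1}=0$ if $t_0>1$, and the number $v_I$ of faulty cells in $I$ satisfies $m>3v_I+\omega$.
\end{definition}

We show that a given interval is deceptive with probability at most $1/p$. Let $k$ be the largest integer with $m>3k+\omega$. We may assume that $k\ge0$.

Take a configuration that makes $I$ deceptive. Its \emph{record} lists the faulty cells $(t,i)$ in $I$, together with the increments
\[
\zeta_{t,i}-\zeta_{t-1,i}\in\{0,\pm2\},\qquad u_{t,i}-u_{t-1,i}\in\Fp .
\]
Increments in row $1$ are recorded as zero. If $t_0=1$, the record also contains $e_1$. The list has at most $k$ entries, and we pad it with blanks to length $k$. Each entry has at most $3p\ell T+1\le p^2$ possible values, so there are at most $p^{2k+\omega}$ possible records.

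By~\eqref{eq:copy}, both increments vanish at every cell that is not faulty. Since
\[
e_t-e_{t-1}=(u_t-u_{t-1})-B(\zeta_t-\zeta_{t-1}),
\]
the record determines $e_t$ for every $t\in I$, and it does so without reference to the vectors $\xi_t$.

Fix a possible record whose residuals are all non-zero. At least $m-k$ rows of $I$ contain no listed cell. If the record comes from a configuration, then~\eqref{eq:row} gives $\xi_t\cdot e_t=0$ in each of those rows. These events are independent and each has probability $1/p$. A union bound over the records gives
\[
\Pr[I\text{ is deceptive}]\le p^{2k+\omega}p^{-(m-k)}=p^{3k+\omega-m}\le1/p .
\]

There are at most $T^2$ intervals, so with probability at least $1-T^2/p$ none is deceptive. In that event, take any configuration and divide its rows with non-zero residual into maximal intervals. An interval $I$ that does not begin at row $1$ has at most $3v_I$ rows. One that begins at row $1$ has at most $3v_I$ rows after row $\ell$. The intervals are disjoint, so $\sum_Iv_I\le v$, and the lemma follows. \qed

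\section{A proof of the correctness of the assembled array}\label{app:assembly}

We prove Lemma~\ref{lem:assembly}. The choice of $p$ ensures that $p>3nT$, $p>4n^3\Lambda$ and $ST^2/p\le\delta/2$. With probability at least $1-\delta$, the conclusions of Lemma~\ref{lem:sketch} hold and the conclusion of Lemma~\ref{lem:register} holds for all $S$ registers. Assume that they do. The tests added in Step~3 can only increase the number of faulty cells, so Lemma~\ref{lem:register} still applies.

\paragraph{Part (i).}
Fill every row of register $0$ with $\zeta=Z$. Fill every row of a register of level $j\ge1$ with one fixed minimiser $\zeta$ of $f_j$. In each register put $u=B_j\zeta$ and compute $\alpha$ and $\beta$ by their recurrences. Set $a=f(Z)$ in every active cell, and set the cost bits as the payment tests require.

Since $|\zeta\tp B_j\zeta|<p/2$, the comparison~\eqref{eq:compare} reads $f_j(\zeta)\le f(Z)$. This is an equality for $j=0$, and follows from Lemma~\ref{lem:sketch}(a) for $j\ge1$. The configuration is fault-free. Its cost is $f(Z)$, because $f(Z)\le W\le S\Delta$.

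\paragraph{Part (ii).}
Fix a configuration $x$ and put $F^*=f(Z^*(x))$. Call a pair $(s,\tau)$ \emph{bad} if row $n+\tau$ of register $s$ contains a faulty cell or has non-zero residual, and \emph{good} otherwise. Every register has at most $n$ columns, so Lemma~\ref{lem:register} gives
\begin{equation}\label{eq:bad}
\#\{\text{bad pairs}\}\le4\faults(x).
\end{equation}

At a good pair of level $j$, we have $\hat\beta=\zeta\tp B_j\zeta$ and hence $f_j(\zeta)\le a$. The lift of $\zeta$ is one of the candidates for $Z^*(x)$. By Lemma~\ref{lem:sketch}(b),
\begin{equation}\label{eq:good}
F^*\le a\quad\text{if }j=0,\qquad F^*\le a+2^j\Delta\quad\text{if }j\ge1 .
\end{equation}

Call a pair \emph{missed} if $\theta(s,\tau)\le F^*$ and its cost bit is $0$. Since $F^*\le S\Delta$,
\begin{equation}\label{eq:missed}
\cost(x)\ge F^*-\#\{\text{missed pairs}\}.
\end{equation}
A good pair can be missed only if $a<\theta(s,\tau)\le F^*$. We show that an active row with $h$ bad pairs has at most $9h$ missed pairs.

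\medskip\noindent\textbf{Case 1: $h=0$.} The integer $a$ is constant along the row, and register $0$ gives $F^*\le a$. No pair is missed.

\medskip\noindent\textbf{Case 2: $h\ge1$.} The good pairs form at most $h+1$ runs of consecutive registers, and $a$ is constant on each run. Consider a run of $m$ registers, and choose $k$ with $2^k\le m<2^{k+1}$. Then $k\le L$. The run contains a register whose index is a multiple of $2^k$, and whose level is therefore at most $L-k$. By~\eqref{eq:good}, every missed pair in the run satisfies
\[
a<\Delta\rev(s)+\tau\le a+2^{L-k}\Delta .
\]
This confines $\rev(s)$ to $2^{L-k}$ consecutive integers. The leading $k$ of its $L$ binary digits can thus take at most two values. These digits are the last $k$ digits of $s$ in reverse order, so $s$ lies in one of two residue classes modulo $2^k$. Each class meets the run at most twice, because $m<2^{k+1}$. The run has at most four missed pairs, and the row has at most $h+4(h+1)\le9h$.

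\medskip
Summing over the rows and using~\eqref{eq:bad}, there are at most $36\faults(x)$ missed pairs. Together with~\eqref{eq:missed}, this proves (ii).

\paragraph{Part (iii).}
If $x$ is fault-free, then by~\eqref{eq:bad} every pair is good. By~\eqref{eq:copy}, every row of register $0$ holds the readout $Z$. Each active row therefore has a single value $a\ge f(Z)$. The cost bits of the thresholds $1,\dots,f(Z)$ all equal $1$. \qed

\section{A proof of the lower bound}\label{app:lower}

We prove Theorem~\ref{thm:lower}. The starting point is Dinur's quasi-linear PCP theorem~\cite{dinur}, followed by the linear-size reductions of Papadimitriou and Yannakakis~\cite{py}. A similar use of them is made in~\cite{flp}. They give constants $d$ and $\gamma>0$ with the following property.

\begin{quote}
A 3-SAT instance with $m$ clauses can be transformed in polynomial time into a graph with $\nu\le m(\log m)^{O(1)}$ vertices and maximum degree at most $d$, such that any estimate of the maximum cut to within $\gamma\nu$ decides satisfiability.
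\end{quote}

We may assume that $\nu$ exceeds any fixed constant. Two auxiliary lemmas are needed. The first raises the energy scale from $\nu$ to $\nu^{3/2}$ using unit couplings. It is a variant of the classical random embedding of $\ell_2$ into $\ell_1$~\cite{flm}.

\begin{lemma}[Amplification]\label{lem:amplify}
From a graph with $\nu$ vertices and maximum degree at most $d$, one can construct in randomised polynomial time a Hamiltonian~\eqref{eq:H} with $N=\Theta(\nu)$ spins and couplings in $\{0,\pm1\}$ that has the following property with probability at least $0.99$. Any estimate of its ground energy to within $\gamma'N^{3/2}$ yields an estimate of the maximum cut to within $\gamma\nu$. Here $\gamma'>0$ depends only on $d$ and $\gamma$.
\end{lemma}

\begin{proof}
Define a random vector $w\in\{0,\pm1\}^\nu$ as follows. Each vertex assigns its edges to distinct slots among $d$ slots, and independently chooses a uniform slot. An edge is \emph{selected} if both endpoints choose it. The selected edges form a matching. On the endpoints of each selected edge, $w$ equals $(1,-1)$ or $(-1,1)$, independently and with equal probability. Its other entries are zero.

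Fix $x\in\{\pm1\}^\nu$, and let $k$ be the number of selected edges cut by $x$. Given the matching, $w\cdot x$ is twice a sum of $k$ independent signs. By Stirling's formula, the conditional mean of $|w\cdot x|$ is $2\sqrt{2k/\pi}+O(1)$.

We have $\E k=\cut(x)/d^2$. The selections of two edges are either independent or mutually exclusive, so $\operatorname{Var}k\le\E k$. If $\E k>0$, it follows that $\E|\sqrt k-\sqrt{\E k}|\le\E|k-\E k|/\sqrt{\E k}\le1$. In all cases,
\begin{equation}\label{eq:mean}
\E|w\cdot x|=\frac2d\sqrt{\frac{2\cut(x)}\pi}+O(1).
\end{equation}

Since $k\le\nu/2$, we also have $\E e^{t\,w\cdot x}\le e^{\nu t^2}$ for all real $t$. Thus $|w\cdot x|$ is sub-Gaussian with norm $O(\sqrt\nu)$. Take independent copies $w_1,\dots,w_R$ and a constant $\eta\in(0,1)$. By Hoeffding's inequality for sub-Gaussian variables~\cite[Section~2.6]{vershynin}, the sum $\sum_r|w_r\cdot x|$ differs from its mean by more than $\eta R\sqrt\nu$ with probability at most $2e^{-\Omega(\eta^2R)}$. For a suitable $R=\Theta(\nu/\eta^2)$, with probability at least $0.99$ this happens for none of the $2^\nu$ vectors $x$.

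Introduce $R$ further spins $y_r$, and let
\[
H(x,y)=-\sum_{r=1}^Ry_r\,(w_r\cdot x),\qquad N=\nu+R .
\]
Then $\min_yH(x,y)=-\sum_r|w_r\cdot x|$. Writing $Q$ for the maximum cut, Eq.~\eqref{eq:mean} gives
\[
\Big|-\frac{\min H}R-\frac2d\sqrt{\frac{2Q}\pi}\Big|\le\eta\sqrt\nu+O(1).
\]
An estimate of $\min H$ to within $\eta R\sqrt\nu$ therefore determines $\sqrt Q$ to within $O(d\eta\sqrt\nu)$. Since $Q\le d\nu/2$, it determines $Q$ to within $O(d^2\eta\nu)$. This is at most $\gamma\nu$ for a small enough constant $\eta$. Finally, $\eta R\sqrt\nu\ge\gamma'N^{3/2}$ for some constant $\gamma'>0$.
\end{proof}

The second lemma is the shifting argument of Baker~\cite{baker}, which was applied to Ising models in~\cite{bbt}.

\begin{lemma}[Planar Approximation]\label{lem:shift}
Consider a Hamiltonian on $q$ qubits of a two-dimensional hardware graph, with couplings and fields in $\{0,\pm1\}$. For every integer $r\ge1$, its ground energy can be estimated to within $O(q/r)$ in time $2^{O(r)}$ times a polynomial in the input size.
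\end{lemma}

\begin{proof}
Consider the $r$ diagonal translates of a tiling of the plane by $r\times r$ squares. A given coupler joins different squares in only $O(1)$ of them. Some translate therefore separates only $O(q/r)$ non-zero couplings, and deleting these changes the ground energy by $O(q/r)$. Each occupied square can then be solved exactly by dynamic programming over its rows, with $2^{O(r)}$ boundary states.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that such an algorithm exists. We may assume that $\varepsilon\le1/2$. Given a 3-SAT instance with $m$ clauses, construct the graph above and apply Lemma~\ref{lem:amplify}. This gives a Hamiltonian $H$ on $N\le m(\log m)^{O(1)}$ spins. Run the embedding algorithm on $MH$, where $M=M(N)$, to obtain $c$ and a Hamiltonian on $q=O(MN^{5/2-\varepsilon})$ qubits.

Apply Lemma~\ref{lem:shift}, with $r$ a sufficiently large constant multiple of $N^{1-\varepsilon}$. The error is at most $\gamma'MN^{3/2}$. If~\eqref{eq:preserve} holds, then subtracting $c$ and dividing by $M$ estimates $\min H$ to within $\gamma'N^{3/2}$. This decides satisfiability, with overall success probability at least $0.89$.

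Stop the embedding algorithm after ten times its expected running time. By Markov's inequality, the success probability remains above $2/3$. Since $M\le2^{\sqrt N}$, the total time is $2^{O(N^{1-\varepsilon})}m^{O(1)}\le2^{O(m^{1-\varepsilon/2})}$, contrary to the Hypothesis.

For bounded-degree inputs, omit Lemma~\ref{lem:amplify} and give every edge of the graph the coupling $-M$. Now $N=\nu$, and an energy error of $2\gamma MN$ can be tolerated. With $q=O(MN^{2-\varepsilon})$, the same choice $r=\Theta(N^{1-\varepsilon})$ gives the same contradiction.
\end{proof}

\end{document}
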